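# Near-Extreme Rotating Black Holes Beyond the Five-Brane Throat and Their Entropy to All Orders in α′

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asymptotically flat five-dimensional black holes of type II string theory with NS-NS five-brane charge $P$, string and momentum charges, and two angular momenta are considered at string tree level. Exact sigma models for them are known only when the non-extremality parameter obeys $m/P\to0$, a limit which removes the flat region. The next two orders of the entropy in $m/P$ are determined to all orders in $\alpha'$, and both are shown to keep their Bekenstein-Hawking values. To this accuracy the flat region acts on the $SL(2,R)\times SU(2)$ WZW background through four couplings. Three vanish by supersymmetry. The fourth is found from the extreme black string, and again from the structure constants of the $SU(2)$ model. The entropy has the form appropriate to a free string with tension rescaled by $P$ and an explicitly shifted energy.

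## I. Introduction

A black hole supported by Neveu-Schwarz (NS-NS) fields corresponds to a two-dimensional conformal field theory (CFT), from which one may hope to learn how its entropy depends on the string scale. For BPS-saturated black holes the sigma model is known throughout space-time [1]. For non-extreme ones it is known exactly only after the asymptotically flat region has been scaled away.

Cvetič and Tseytlin [2] studied the five-dimensional rotating black hole [3] with five-brane charge $P$, string charge $Q$, momentum $\tilde Q$ and non-extremality parameter $m$. They found that for $P,Q\gg m$ its sigma model is an $SL(2,R)\times SU(2)$ Wess-Zumino-Witten (WZW) model, deformed by mixing the coordinates of the two factors. They accounted for the Bekenstein-Hawking (BH) entropy in this limit by the oscillations of a string with tension rescaled by $P$.

The condition on $Q$ is not essential. For $m/P\to0$ the static five-brane [4], the rotating five-brane [5] and the five-brane with string and momentum charges [6] all have coset descriptions. The thermodynamics of the last is that of a single-trace $T\bar T$-deformed theory [7]. The most general construction is due to Massai and Turetta [8]. Extending the null-gauged models of [9], they obtained an exact coset for any $Q$, $\tilde Q$ and both angular momenta. All these backgrounds end in a linear dilaton throat. At finite $m/P$, string corrections have been found only at fixed order in $\alpha'$, as in the heterotic calculation of [10].

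The aim of this paper is to go beyond $m/P\to0$ while keeping all orders in $\alpha'$. Let $M$ be the mass, $E=M-P$, and $J_{L,R}$ the angular momenta, in units with $G_5=\pi/4$. We shall show that the entropy of the asymptotically flat type II black hole is

$$
S=2\pi\left(\sqrt{N_L}+\sqrt{N_R}\right)\left[1+O(m^3/P^3)\right],\qquad
N_{L,R}=\frac P4\left[{\cal E}^2-(Q\mp\tilde Q)^2\right]-J_{L,R}^2 , \tag{1}
$$

$$
{\cal E}=E+\frac{\left[E^2-(Q+\tilde Q)^2\right]\left[E^2-(Q-\tilde Q)^2\right]}{8PE^2}. \tag{2}
$$

Setting ${\cal E}=E$ gives the entropy of the throat, whose large-$Q$ limit is the result of [2]. What is new is that the $1/P$ term in (2), and the absence of a $1/P^2$ term, survive all $\alpha'$ corrections. This is not automatic. The curvature is of order $1/P$ however small $m$ is, so each coefficient could depend on the level $\kappa=P/\alpha'$. In the heterotic theory the $1/P$ term is in fact corrected.

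Our approach does not require solving the full sigma model. We use the familiar view of the flat region as an irrelevant deformation of the throat [11], in its multi-trace form [12]. Two properties of the WZW model then do most of the work. A selection rule excludes all deformations of odd weight. In addition, the static response of the near-horizon region vanishes, by the mechanism that Charalambous, Dubovsky and Ivanov identified for Love numbers [13]. Only four couplings remain, and BPS solutions fix them. The $O(2,2)$ symmetry of string theory [14], used as by Chen, Maldacena and Witten [15], extends the result from large $Q$ to any $Q$.

Throughout, "exact" refers to the tree-level theory as a formal power series in $\alpha'/P$. String loops and world-sheet instantons are not included, and $O(m^n)$ allows for powers of $\log m$. The expansion (1) is at fixed ratios of $E,Q,\tilde Q,J_{L,R}/\sqrt P$ inside the non-extreme region. The entropy is the thermodynamic one; we do not propose a new counting of microstates.

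Section II describes the static perturbations of the WZW background. In Section III they are matched to the flat region, and the free energy is reduced to four couplings. Section IV applies this to the black hole. The couplings are computed in Subsections IV A and IV B, the condition $Q\gg m$ is removed in IV C, and (1) is obtained in IV D.

## II. $SL(2,R)\times SU(2)$ WZW theory and its static perturbations

We consider type IIA or IIB theory on $T^4$ or $K3$, with only the six-dimensional metric, two-form and dilaton excited. The string is wound on a circle $y$ of radius $R$, and $(U,V)=\pm t+y$. For $m,r^2\ll P,Q$ the static black hole is the WZW background

$$
ds^2=\frac P4\left(dz^2+du^2+dv^2+2\cosh z\,du\,dv\right)+\frac P4\left(d\theta^2+d\varphi^2+d\psi^2+2\cos\theta\,d\varphi\,d\psi\right), \tag{3}
$$

with $u\propto U$ and $v\propto V$. Rotation is introduced by $\psi\to\psi+q_1u$, $\varphi\to\varphi+q_2v$ [2]. After reduction on $S^3$ this is a BTZ black hole with a flat $SU(2)\times SU(2)$ connection.

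Any locally $AdS_3$ metric of this radius with a flat connection solves the exact equations, since it is locally the WZW model. The three-dimensional fields can therefore be defined so that the action is a Chern-Simons action for the metric and gauge fields, plus terms at least quadratic in the remaining fields (cf. [16]). We call these remaining fields *propagating*.

The Chern-Simons levels are fixed by the central charge $c=6\kappa w$, where $w$ is the number of strings, and this value is exact [17]. The Chern-Simons sector is thus the same as in the two-derivative theory. If $T,\bar T$ are the left and right energies above the BPS value $P+Q$, with $T-\bar T=\tilde Q$, its entropy is

$$
S_0=2\pi\left(\sqrt{PQ\,T-J_L^2}+\sqrt{PQ\,\bar T-J_R^2}\right). \tag{4}
$$

The spectrum of the propagating fields is also known exactly in $\kappa$ [18]. The modes of the metric, two-form and dilaton are built on the world-sheet $SU(2)$ primary of spin $j$. Their left space-time weight $h$ and left spin $\ell$ take one of the values

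$$
(h,\ell)=(j,j),\quad (j+2,j),\quad (j+1,j+1),\quad (j+1,j-1), \tag{5}
$$

the last only for $j\geq1$. The same list, with the same $j$, applies to $(\bar h,\bar\ell)$. The modes with $h=0$ or $\bar h=0$ are the identity and the currents $T,\bar T,J_L,J_R$ of the Chern-Simons sector.

The black hole is invariant under translations of $U,V,\varphi,\psi$. We therefore need only static modes that are neutral under both Cartan generators, and these have integer $j$. They have two important properties.

The first is a selection rule. The Weyl reflection of the left $SU(2)$ multiplies the neutral component of spin $\ell$ by $(-1)^\ell$. Since $h-\ell$ is 0 or 2 in (5),

$$
\text{the left Weyl reflection acts as }(-1)^h \tag{6}
$$

on every such mode, including the currents.

The second is that *a static source for a neutral propagating mode produces no linear response on the background (3)*. Neutral modes do not feel the flat connection, so we may set $q_{1,2}=0$. Take $h\geq\bar h\geq1$; the opposite case is the mirror image. In Poincaré coordinates, $ds^2=P\,dr^2/r^2+r^2dUdV/Q$, the solution with constant source is the symmetric tensor

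$$
\Psi_0=r^{2\bar h-2}\,(r^2dV)^{h-\bar h}. \tag{7}
$$

Here $r$ is proportional to a matrix element of $g\in SL(2,R)$, and $r^2dV$ is a Killing one-form. So $\Psi_0$ is the highest vector of a finite-dimensional representation with spins $(h-1,\bar h-1)$. All vectors of this representation are solutions that are regular on the whole group.

The BTZ background can be written as $g=e^{UX}r^{\sigma_3}e^{V\bar X}$, with $r$ suitably normalised. Here $X=L_{-1}-{\cal L}L_1$ with ${\cal L}\propto PQ\,T-J_L^2$, and $\bar X$ is defined similarly. The representation contains a vector invariant under $X$ and $\bar X$, namely the traceless part of $X^{h-1}\otimes\bar X^{\bar h-1}$. This is the static solution with unit source that is regular at the horizon. For a scalar it is proportional to the Legendre polynomial $P_{h-1}(\cosh z)$.

Its components are Laurent polynomials in $r$ whose coefficients are polynomials in ${\cal L}$ and $\bar{\cal L}$. These have weights $(2,0)$ and $(0,2)$. The ratio of response to source has the odd weights $(2h-1,2\bar h-1)$, and so it vanishes.

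## III. Matching to the flat region and the free energy

Keep $P$ and $Q$ fixed, and let the inverse temperature $\beta$ become large at fixed $q_{1,2}$ and fixed chemical potential for $\tilde Q$. Then $m\sim PQ/\beta^2$. The solution has an inner region $r^2\ll P,Q$, where it is close to (3). It also has an outer region $r^2\gg m$, where it is close to the extreme string without momentum or rotation.

In the overlap of the two regions a static solution is specified by canonically conjugate sources $\sigma_A$ and responses $v^A$. The $v^A$ include $T,\bar T,J_L,J_R$, whose sources are constant components of the boundary metric and connections. The scale of the boundary metric is fixed by the choice of radial coordinate.

Regularity at the horizon gives $v=\partial F_{\rm in}/\partial\sigma$, where $F_{\rm in}(\sigma)$ is the free energy of the inner region. Asymptotic flatness gives $\sigma=\partial W/\partial v$, where $W(v)$ is the action of the outer region per unit Euclidean time, measured from that of the extreme string. Adding the two actions in the standard way [12], the free energy is

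$$
F=P+Q+\mathop{\rm ext}_{\sigma,v}\left[F_{\rm in}(\sigma)-\sigma_Av^A+W(v)\right]. \tag{8}
$$

The function $W$ does not depend on what fills the interior. It is a power series in $v$, obtained by perturbing the extreme string. At the end of this section we check that the linear problem met at each order is invertible.

The series $W$ has the symmetries of the extreme string. Boost invariance requires each monomial to have equal left and right weights $(d,d)$. The reflection (6) requires $d$ to be even. Hence, whatever the $\alpha'$ corrections are,

$$
W=W_2+W_4+\dots \tag{9}
$$

The inner problem is scale invariant, and $F_{\rm in}$ has weights $(1,1)$. A contribution to $F$ of weights $(d,d)$ is therefore of order $m^d$, and $W_d$ is a perturbation of relative size $m^{d-1}$. Expanding (8) gives

$$
F=P+Q+F_{\rm in}(0)+W_2(v_0)+\tfrac12\,\partial_AW_2(v_0)\,F_{\rm in}^{AB}\,\partial_BW_2(v_0)+O(m^4). \tag{10}
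$$

Here $v_0^A$ and $F^{AB}_{\rm in}$ are the first and second derivatives of $F_{\rm in}$ at $\sigma=0$. The three terms after $P+Q$ are of order $m$, $m^2$ and $m^3$.

The inner action has no term linear in the propagating fields. So $v_0$ has only current components, and $F^{AB}_{\rm in}$ does not mix currents with propagating modes. By Section II it also vanishes when both indices are propagating.

A different definition of the responses could add contact terms to $F_{\rm in}^{AB}$ between propagating modes. These would contribute to (10) a polynomial in the currents of weights $(3,3)$, which (6) forbids. The same argument excludes a logarithm at this order.

It follows that only the part of $W_2$ made of currents enters (10). By (6) and its right-moving analogue, that part is

$$
W_2\big|_{\rm currents}=-2\left(t_0\,T\bar T+t_1\,J_L^2\,\bar T+t_2\,T J_R^2+t_3\,J_L^2J_R^2\right). \tag{11}
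$$

Everything else in (10) belongs to the uncorrected Chern-Simons sector. Thus *through order $m^3$ the free energy can depend on $\alpha'$ only through $t_0,\dots,t_3$.*

It remains to check invertibility: the extreme string must have no static mode of integer spin that decays at infinity and has $v=0$. Since $\alpha'$ is a formal parameter, it is enough to check this in the two-derivative theory. For given spins it is an open condition on a finite matrix.

An $O(2,2)$ boost rescales $Q$, so we may take $Q/P$ small. A long five-brane throat then separates the $AdS_3$ region from flat space. The throat with its $AdS_3$ end is an $O(2,2)$ transform of $AdS_3\times S^3$, and modes with $v=0$ behave in it as $r^{2j}$ with $j\geq0$. The question thus reduces to the regular modes of the pure five-brane, with $H_5=1+P/r^2$. There are three kinds.

(a) Components with two indices along $U,V$, and the amplitudes of transverse traceless harmonics on $S^3$, obey the radial Laplace equation of flat $R^4$. They cannot be both regular and decaying.

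(b) Vectors obey $d[H_5^{-1}({\cal F}\pm *{\cal F})]=0$ [1]. Multiplying by the potential and integrating gives ${\cal F}\pm*{\cal F}=0$. The components of ${\cal F}$ are then regular decaying harmonic functions, so they vanish.

(c) Scalars with spins $(\ell,\ell)$ have $j=\ell+1$ or, if $\ell\geq1$, $j=\ell-1$. The decaying solution $\delta H_5=r^{-2\ell-2}Y_{2\ell}$ has a response only in the second of these modes. A decaying mode has zero Wronskian with it, so if regular it has no source with $j=\ell-1$. It is then a multiple of $\delta H_5=r^{2\ell}Y_{2\ell}$, which does not decay.

## IV. Couplings and entropy of the five-dimensional non-extreme rotating black hole

### A. The couplings from BPS solutions

Since $W$ is independent of the interior, (11) is the first-order energy shift of any locally $AdS_3\times S^3$ state. Consider, at large $R$, the smooth spectral flows of global $AdS_3\times S^3$ [19]:

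$$
T=\frac{(n^2-1)PQ}{4R^2},\qquad J_L=\frac{nPQ}{2R},\qquad \bar T=0,\qquad J_R=\frac{PQ}{2R},\qquad n\ \text{odd}. \tag{12}
$$

These states are annihilated by the right-moving supercharges. The supersymmetry algebra contains $\{{\cal Q},{\cal Q}^\dagger\}\propto M-P-Q-\tilde Q$. The first-order change of the left side has zero expectation value in a state annihilated by ${\cal Q}$ and ${\cal Q}^\dagger$, so (11) vanishes on (12).

Taking $n=1$ gives $t_3=0$, and then $n=3$ gives $t_2=0$. Exchanging left and right, we conclude that

$$
t_1=t_2=t_3=0. \tag{13}
$$

To find $t_0$ we use the following result of [1], which builds on [20]. There is a renormalisation scheme, that is, a choice of local covariant field definitions, in which

$$
ds^2=H_1^{-1}dU(dV+K\,dU)+H_5(dr^2+r^2d\Omega_3),\qquad H_1=1+\frac Q{r^2},\quad K=\frac{\tilde Q}{r^2}, \tag{14}
$$

with the accompanying two-form and dilaton, is conformal to all orders in $\alpha'$.

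This solution has $T=\tilde Q$ and $\bar T=J_{L,R}=0$. By (11), its inner region sees a source $-2t_0\tilde Q$ for $\bar T$. A boundary metric $dU(dV+\nu\,dU)$ changes the right-moving velocity by the factor $1-2\nu$, and so acts as a source $-2\nu$. Therefore $\nu=t_0\tilde Q$.

To read off $\nu$, note that by $SO(4)$ invariance the only propagating fields in (14) are the two scalars with $h=\bar h=2$. At first order both are proportional to $r^2$. A covariant symmetric tensor linear in such a scalar $\phi$ is a combination of $\phi\,g_{\mu\nu}$ and $\nabla_\mu\nabla_\nu\phi$. Hence in any covariant scheme the three-dimensional part of (14) differs from the Chern-Simons metric only by a Weyl factor and a change of radial coordinate:

$$
\frac{r^2dUdV+\tilde Q\,dU^2}{r^2+Q}+(r^2+P)\frac{dr^2}{r^2}
=(1+a\hat r^2)\left[\frac{\hat r^2dU(dV+\nu\,dU)+\tilde Q\,dU^2}{Q}+P\frac{d\hat r^2}{\hat r^2}\right], \tag{15}
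$$

where $r^2=\hat r^2(1+b\hat r^2)$. At first relative order in $\hat r^2$, the $rr$, $UV$ and $UU$ components give

$$
a=\frac1P+2b,\qquad a=b-\frac1Q,\qquad a+\frac{\nu}{\tilde Q}=-\frac1Q .
$$

The unique solution has $\nu/\tilde Q=-b=1/P+1/Q$, so that

$$
t_0=\frac1P+\frac1Q . \tag{16}
$$

None of the four couplings depends on $\alpha'$. If $F_0$ is the two-derivative free energy, Section III now gives

$$
F=F_0+O(m^4). \tag{17}
$$

### B. The same coupling from the five-brane CFT

The derivation of (16) relies on the covariance of the scheme of [1]. As an independent check, we compute the $1/P$ term by conformal perturbation theory about the five-brane throat.

Let $Q\ll P$. Outside the $AdS_3$ region, $H_1-1$ and $K$ are both multiples of one dimension-zero operator of the five-brane CFT [21], the one that behaves as $r^{-2}$ at infinity. In the throat this operator is the sum of a decaying exponential and a constant $c_0$.

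The throat CFT is itself perturbed by the 1 in $H_5$. This perturbation lies in the spin-one affine $SU(2)$ family, so at first order it does not feed into the vacuum family, which contains the Chern-Simons metric. We may therefore put $H_5=P/r^2$ in (14), provided that $r^{-2}\to r^{-2}+c_0$ in $H_1$ and $K$. Repeating (15) gives $t_0=1/Q+2c_0$.

To find $c_0$, consider the operators with $S^3$ harmonics $Y_p$ and let $p\to0$. Let $\sqrt P\,\tau$ be the proper radial distance. To first order in $e^{2\tau}$ their radial equation is

$$
f''+2f'-p(p+2)\left(1-\lambda_p\,\frac{e^{2\tau}}P\right)f=0. \tag{18}
$$

Denote by $a_pe^{p\tau}$ the leading throat behaviour of the solution that tends to $r^p$ at infinity. Classically $a_p=\lambda_p=1$.

The exact values follow from the $SU(2)$ structure constants [22]. For unit-normalised primaries of spins $p_i/2$ at bosonic level $\kappa-2$, their ratio to the classical ones is

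$$
C(p_1,p_2,p_3)=\sqrt{g_1}\;\Pi(L+1)\prod_{i=1}^3\frac{\Pi(L-p_i)}{\Pi(p_i)\sqrt{g_{p_i+1}}},\qquad g_n=\frac{\Gamma(1+n/\kappa)}{\Gamma(1-n/\kappa)}, \tag{19}
$$

where $2L=p_1+p_2+p_3$ and $\Pi(n)=g_1\cdots g_n$.

In $(2,2)$ superspace $Z=x^1+ix^2$ is chiral and $Z'=x^3+ix^4$ is twisted chiral. The $Z^p$ are thus exact dimension-zero operators which multiply as ordinary functions. This requires $a_{p_1}a_{p_2}C(p_1,p_2,p_1+p_2)=a_{p_1+p_2}$, which fixes $a_p$ up to a shift of $\tau$.

The 1 in $H_5$ is the superspace integral of $|Z|^2-|Z'|^2$. This belongs to the $SO(4)$ multiplet of $Z^2$, and so carries the factor $a_2$. Its matrix element in (18) is reduced to $C(p,p,2)$ by current Ward identities that do not involve $\kappa$. We find

$$
a_p=\sqrt{\frac{g_{p+1}}{g_1}},\qquad \lambda_p=a_2\,C(p,p,2)=\frac{g_1\,g_{p+2}}{g_2\,g_p}. \tag{20}
$$

At each order in $1/\kappa$ these expressions are polynomials in $p$, and $Z^p$ is locally chiral for any $p$. The radial problem depends on $p$ only through $p(p+2)$. The solution that decays at infinity is therefore obtained by $p\to-p-2$:

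$$
f=a_{-p-2}\,e^{-(p+2)\tau}\left[1+\frac{(p+2)\lambda_p}{4P}\,e^{2\tau}+\dots\right].
$$

The world-sheet cutoff affects the second term only by a factor $1+O(p)$. Since $g_0=1$ and $g_{-1}=1/g_1$, we have $a_{-2}=1/g_1$ and $\lambda_0=g_1$. Hence

$$
c_0=\frac{a_{-2}\,\lambda_0}{2P}=\frac1{2P}, \tag{21}
$$

in agreement with (16). Each factor depends on $\kappa$, but their product does not. A similar cancellation is known for chiral three-point functions in $AdS_3\times S^3$ [23].

### C. Arbitrary string charge and momentum

The two-derivative solution [3] depends on $m$, two rotation parameters $l_{1,2}$, and three boosts $\delta_i$ with $i=P,Q,\tilde Q$. Its charges are $m\sinh2\delta_i$, and its mass is $M=\sum_iM_i$ with $M_i=m\cosh2\delta_i$. Put

$$
\Pi_c=\prod_i\cosh\delta_i,\qquad \Pi_s=\prod_i\sinh\delta_i,\qquad \rho_{L,R}=\sqrt{2m-(l_1\pm l_2)^2}.
$$

Then

$$
J_{L,R}=m(l_1\pm l_2)(\Pi_c\pm\Pi_s),\qquad S_{BH}=2\pi m\left[(\Pi_c+\Pi_s)\rho_L+(\Pi_c-\Pi_s)\rho_R\right]. \tag{22}
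$$

The first law gives $\beta=S_{BH}/(\rho_L\rho_R)$ and $\beta\Omega_{L,R}=-2\pi q_{1,2}$, where $q_{1,2}=-(l_1\pm l_2)/\rho_{L,R}$. With an auxiliary quantity $\chi$, the temperature and the electric potentials $\mu_Q,\mu_{\tilde Q}$ can be written as

$$
\beta\pm\chi=b_\pm\cosh(\delta_Q\pm\delta_{\tilde Q}),\qquad \beta(\mu_Q\pm\mu_{\tilde Q})=b_\pm\sinh(\delta_Q\pm\delta_{\tilde Q}), \tag{23}
$$

$$
b_\pm=\pi\sqrt{2m}\left(e^{\mp\delta_P}\sqrt{1+q_1^2}+e^{\pm\delta_P}\sqrt{1+q_2^2}\right).
$$

Computing $b_+^2-b_-^2$ shows that $\chi$ is determined by the potentials:

$$
\beta\chi=\beta^2\mu_Q\,\mu_{\tilde Q}+\pi^2P\,(q_2^2-q_1^2). \tag{24}
$$

The grand potential at fixed $P$ is

$$
G=M-S/\beta-\mu_QQ-\mu_{\tilde Q}\tilde Q-\Omega_LJ_L-\Omega_RJ_R .
$$

By (22) and (23), its two-derivative value is $G_0=M_P=\sqrt{P^2+m^2}$.

In the exact theory we keep (23) as a change of variables, from the five potentials to $(m,q_1,q_2,\delta_Q,\delta_{\tilde Q})$. We claim that the exact $G$, like $G_0$, does not depend on $\delta_Q$ or $\delta_{\tilde Q}$.

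First, $\chi$ has an exact meaning. Let $\xi$ be the Killing vector that vanishes at the horizon, normalised so that $\xi^t=\beta$. In type II theory the three-form field strength obeys $dH=0$ without corrections. Hence $i_\xi H=d\Lambda$ for an invariant one-form $\Lambda$ that vanishes at the horizon. Since $d(i_\xi\Lambda)=-i_\xi i_\xi H=0$, we have $i_\xi\Lambda=0$ everywhere.

At infinity the $y$ and $t$ components of $\Lambda$ are, up to signs, $\beta\mu_Q$ and $\chi$. Its components on $S^3$ are fixed by the flux $P$ and by $q_{1,2}$. The equation $i_\xi\Lambda=0$ at infinity involves no dynamics, so it has the form (24) in the exact theory as well.

Thus (23) gives the exact asymptotic $t,y$ components of $\xi\pm\Lambda$. These are the left and right momenta of the string wound on the contractible circle.

We now use the result of [14,15]. To all orders in $\alpha'$, independent left and right boosts of the $t,y$ plane map solutions independent of $t,y$ to solutions. They preserve the action per unit area at fixed asymptotic fields. In type II theory they act linearly, with no $\alpha'$ shift, on the momenta of this wound string. The reason is that correlators on the sphere depend on these momenta only through their left and right inner products, whatever the transverse theory is.

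By (23) the two boosts shift $\delta_Q\pm\delta_{\tilde Q}$ and leave $m,q_1,q_2$ fixed. This establishes the claim.

We may therefore evaluate $G$ at any convenient $\delta_Q$. Choose it so that $Q$ stays fixed as $m\to0$, which is the regime of (17). There $G={\rm ext}_Q(F-\mu_QQ)$.

This extremum is shallow, so the error needs some care. In (10), $F_{\rm in}(0)$, $T$ and $\bar T$ are linear in $Q$, and $4T\bar T=m^2$ at leading order. Equations (11) and (16) then give

$$
\partial_Q^2F_0=-\frac{m^2}{PQ^2}+O(m^3).
$$

An $O(m^4)$ change in $F$ thus moves the extremum by $O(m^2)$, and this displacement changes $G$ only by $O(m^6)$. We conclude that, for all $\delta_Q$ and $\delta_{\tilde Q}$,

$$
G=\sqrt{P^2+m^2}+O(m^4/P^3)\qquad\text{to all orders in }\alpha'/P . \tag{25}
$$

The reduction in Section III can be tested in the heterotic theory, where the central charge and $t_0$ are corrected. For the static five-brane put $\sinh\eta=m/P$, so that $\beta^2=4\pi^2Pe^\eta$ and $G_0=P\cosh\eta$. Changing the central charge shifts $\eta$, and changing $t_0$ rescales $\cosh\eta-1$. If nothing else enters at order $m^3$, the part of the first-order correction that is odd in $\eta$ must be proportional to $\sinh\eta$ through order $\eta^3$.

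Evaluating the heterotic curvature-squared and Chern-Simons terms on the uncorrected solution gives, respectively, the two terms in

$$
\delta G=-\frac{\alpha'}8\left(9-6e^{-2\eta}+e^{-4\eta}\right)+\frac{\alpha'}2e^{-2\eta}.
$$

(The corrected solution itself was found in [10].) The odd part is

$$
-\frac{\alpha'}8\left(10\sinh2\eta-\sinh4\eta\right)=-2\alpha'\sinh\eta+O(\eta^5),
$$

as required.

### D. Entropy

A change $\delta G$ at fixed potentials changes the entropy at fixed mass and charges by $-\beta\,\delta G$. The next term is of order $(\partial_m\delta G)^2/\partial_m^2G_0$, which is $O(m^6)$ for (25). Since $\rho_L\rho_R=2m/\sqrt{(1+q_1^2)(1+q_2^2)}$, we obtain

$$
\frac{S-S_{BH}}{S_{BH}}=-\frac{G-G_0}{\rho_L\rho_R}+\dots=O(m^3/P^3). \tag{26}
$$

The leading error is independent of the boosts $\delta_Q,\delta_{\tilde Q}$.

It remains to express $S_{BH}$ through the charges. By (22), $S_{BH}=2\pi(\sqrt{N_L}+\sqrt{N_R})$ with

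$$
N_{L,R}+J_{L,R}^2=2m^3(\Pi_c\pm\Pi_s)^2=\tfrac12\left(M_PM_QM_{\tilde Q}+m^2M\pm PQ\tilde Q\right). \tag{27}
$$

Put $e=M_Q+M_{\tilde Q}$ and $Y=M_QM_{\tilde Q}$. At fixed $Q$ and $\tilde Q$,

$$
Y+m^2=\tfrac12\left(e^2-Q^2-\tilde Q^2\right),\qquad
m^2(e)=\frac{\left[e^2-(Q+\tilde Q)^2\right]\left[e^2-(Q-\tilde Q)^2\right]}{4e^2},\qquad
\frac{dm^2}{de}=\frac{2Y}e .
$$

Equating (27) to $\frac P4[{\cal E}^2-(Q\mp\tilde Q)^2]$ and expanding $M_P=\sqrt{P^2+m^2}$ gives

$$
{\cal E}=e+\frac{m^2}P+\frac{m^2Y}{2eP^2}+O(P^{-3}),\qquad e=E-\frac{m^2}{2P}+O(P^{-3}).
$$

Since $m^2(e)=m^2(E)-m^2Y/(eP)+O(P^{-2})$, the terms containing $Y$ cancel, and

$$
{\cal E}=E+\frac{m^2(E)}{2P}+O(P^{-3}). \tag{28}
$$

Together with (26), this establishes (1) and (2).

For the static five-brane with no other charges the result reads

$$
S=2\pi\sqrt P\left[E+\frac{E^2}{8P}+O(E^4/P^3)\right].
$$

The leading departure from Hagedorn growth, and with it the leading negative specific heat, is therefore exact in $\alpha'$. At the next order $W_4$ contains $(T\bar T)^2$, which vanishes on BPS solutions together with its first derivatives. The present method does not determine that coupling, and we make no claim about the entropy at relative order $m^3/P^3$.
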